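\documentclass{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{property}{Property}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title[Differentially transcendental permutation classes]
{The differential transcendence of three permutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albert, Homberger, Pantone, Shar and Vatter conjectured that four classes
of permutations, each defined by two or three forbidden patterns of length
four, have generating functions that satisfy no algebraic differential
equation. We prove this for three of them: $\Av(4123,4231,4312)$,
$\Av(4123,4312)$ and $\Av(4123,4231)$. We construct these classes by
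inflation along a hook, which resembles a construction for \textsf{Z}-convex
polyominoes. The resulting series have a natural boundary, and yet all
their derivatives have limits at almost every point of an arc of this
boundary. No solution of an algebraic differential equation behaves in this
way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Permutation classes}
A permutation \emph{contains} the pattern $\sigma$ if one of its
subsequences is ordered like $\sigma$, and \emph{avoids} $\sigma$ otherwise.
The \emph{class} $\Av(\sigma_1,\dots,\sigma_k)$ is the set of permutations
avoiding $\sigma_1,\dots,\sigma_k$. Its generating function counts these
permutations by length. By the theorem of Marcus and Tardos \cite{MT}, it
has a positive radius of convergence.

A series $P(x)$ is \emph{D-finite} if it satisfies a linear differential
equation with polynomial coefficients. It is \emph{differentially
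algebraic} if
\[
R\bigl(x,P(x),P'(x),\dots,P^{(r)}(x)\bigr)=0
\]
for some nonzero complex polynomial $R$, and \emph{differentially
transcendental} otherwise. Noonan and Zeilberger \cite{NZ} conjectured that
finitely many forbidden patterns always give a D-finite series. Garrabrant
and Pak \cite{GP} refuted this with a very large set of patterns.

\subsection{Four small classes}
Much smaller candidates were put forward by Albert, Homberger, Pantone, Shar
and Vatter \cite{AHPSV}:
\begin{gather*}
\cA=\Av(4123,4231,4312),\qquad \cB=\Av(4123,4312),\\
\cC=\Av(4123,4231),\qquad \mathcal D=\Av(4231,4321).
\end{gather*}
They computed many hundreds of terms for each class, found no equation
fitting these terms, and conjectured that the four generating functions are
differentially transcendental. Recently Zinn-Justin \cite{ZJ} derived and
solved $q$-difference equations for two nested classes of this list, and
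proved that their generating functions are not D-finite. To our knowledge,
differential transcendence was open in all four cases.

A series with infinitely many singularities is not D-finite, but it may
well be differentially algebraic, as $\tan x$ is. Even a natural boundary is
no obstruction, as modular forms show. The Galois theory of difference
equations proves differential transcendence for series that still carry a
catalytic variable (see for instance \cite{DHRS}), but such a conclusion
need not survive when this variable is specialized.

\subsection{Differential transcendence}
We settle the conjecture for the three classes that avoid $4123$.

\begin{theorem}\label{main}
The generating functions
\begin{align*}
A(x)&=1+x+2x^2+6x^3+21x^4+79x^5+310x^6+O(x^7),\\
B(x)&=1+x+2x^2+6x^3+22x^4+89x^5+382x^6+O(x^7),\\
C(x)&=1+x+2x^2+6x^3+22x^4+89x^5+380x^6+O(x^7)
\end{align*}
of the classes $\cA$, $\cB$ and $\cC$ are differentially transcendental.
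\end{theorem}

In particular none of the three is D-finite. The class $\mathcal D$ is not
treated here, and for it the conjecture remains open.

Our decomposition resembles, and takes its vocabulary from, the one used by Duchi, Rinaldi and Schaeffer
\cite{DRS} to count \textsf{Z}-convex polyominoes. They delete a whole
hook-shaped region at once, keep a highlighted trace of it in the reduced
object, and count the ways of inflating this object again. The inflation
acts on a single catalytic variable, by substitutions and divided
differences. We work with the container encoding of \cite{AHPSV}. In
\cite{DRS} the substituted value does not depend on the catalytic variable,
and the solution is algebraic. Here it is a homography of that variable,
and $q$-series appear, as in the iterative method of \cite{MBM}. For the two
classes studied in \cite{ZJ}, the priority for $q$-difference equations and
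their solution belongs to that paper. We derive the forms that we need from
scratch.

The step beyond non-D-finiteness is an analysis of these $q$-series on the
circle $|q|=1$. It rests on the principle that a solution of an algebraic
differential equation cannot stay smooth along a natural boundary. This is a
simple consequence of classical theorems, and we claim no novelty for it.
Our estimates of small denominators are of the kind used for Borel's
monogenic functions \cite{MS}.

Section~\ref{strategy} describes the containers and the reduction.
Section~\ref{decomp} turns the inflation into functional equations, which
are solved in Section~\ref{resolution}. Section~\ref{boundary} studies the
solutions near the unit circle and proves Theorem~\ref{main}.

\section{Classification and general strategy}\label{strategy}

\subsection{Histories}
We first recall the encoding of \cite{AHPSV}. A permutation is written from
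left to right with the help of a list, the \emph{container}, which is
initially empty. The values $1,2,3,\dots$ are used in increasing order, and
there are three operations:
\begin{itemize}
\item a \emph{push} inserts the next value somewhere in the container;
\item a \emph{bypass} writes the next value;
\item a \emph{pop} removes the first entry of the container and writes it.
\end{itemize}
A \emph{rise} consists of $k\ge0$ pushes followed by one bypass. A
\emph{history} is a sequence of rises and pops.

\begin{property}\label{hist}
Each permutation is written by exactly one history that leaves the container
empty. The permutation belongs to $\cA$, $\cB$ or $\cC$ if and only if the
container always avoids $\{123,231,312\}$, $\{123,312\}$ or $\{123,231\}$
respectively.
\end{property}

\begin{proof}
A popped value is smaller than the last bypassed value. Hence the bypassed
values are exactly the left-to-right maxima, and this determines the
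sequence of operations. The places of insertion are determined too, since
entries leave the container from left to right. Conversely these rules
produce a history from any permutation.

When $m$ is bypassed, the container holds the entries smaller than $m$ that
lie to its right in the permutation. Any other content of the container is a
subsequence of one of these. Finally, a pattern that begins with its maximum
occurs if and only if it has an occurrence beginning with a left-to-right
maximum.
\end{proof}

From now on, histories obey the restriction attached to the class under
consideration.

\subsection{Plain and split containers}
A container is \emph{plain} if it is decreasing, possibly empty. It is
\emph{split} if it is made of the following blocks:
\begin{itemize}
\item two adjacent nonempty decreasing blocks, the \emph{leg} and then the
\emph{arm}, the entries of the arm being larger than those of the leg;
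\item for $\cB$ only, a final decreasing block of entries smaller than all
the others, the \emph{tail}, which may be empty;
\item for $\cC$ only, an initial decreasing block of entries larger than all
the others, the \emph{cover}, which may be empty.
\end{itemize}

\begin{property}\label{rules}
The container is always plain or split, and the allowed pushes are the
following.
\begin{enumerate}
\item In a plain container with $n$ entries, one may push at the front, and
the container stays plain. One may also push just after the $a$th entry,
where $1\le a\le n$ for $\cB$, and $a=n\ge1$ for $\cA$ and $\cC$. The first
$a$ entries then form the leg, and the new entry forms the arm.
\item In a split container, for $\cA$ and $\cB$, one may push only at the
front of the arm.
\item In a split container, for $\cC$, one may push at the front of the
cover and, if the cover is empty, at the front of the arm.
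\end{enumerate}
A split container becomes plain exactly when the last entry of its leg is
popped.
\end{property}

\begin{proof}
The pushed value is larger than all entries of the container. In a plain
container it creates neither $123$ nor $312$, and it creates $231$ exactly
when $1\le a<n$. In a split container it creates $123$ exactly when it
follows an entry of the arm. It creates $312$ when it precedes an entry of
the leg, and $231$ when it follows some entry and precedes a smaller one.
The remaining places are those listed, and they preserve the shape of the
container.
\end{proof}

\subsection{The strategy}
To follow a split container one operation at a time, we would have to record
the size of each block. We avoid this by removing at once everything that
happens while the container is split.

A \emph{hook} is a portion of a history that runs from a push splitting the
container to the pop that makes it plain again. In the diagram of the
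permutation, the entries written during a hook fill a strip of consecutive
columns, and the values that it uses fill a strip of consecutive rows. These
two strips meet at a corner.

If a history ends with a hook, its \emph{reduction} is obtained by deleting
this hook and highlighting the entries of the container that were about to
form the leg. The following lemma is immediate from Property~\ref{rules}.

\begin{lemma}\label{reduction}
A reduction is a history with plain final container, followed by any number
of pushes at the front, in which the first $a\ge1$ entries of the container
are highlighted. For $\cA$ and $\cC$ all entries are highlighted. The hooks
by which a reduction can be inflated depend only on $a$. After the inflation,
the container consists of the arm followed by the entries that were not
highlighted.
\end{lemma}

\subsection{Generating functions}
The variable $x$ marks pushes and bypasses, and $u$ marks the final size of
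the container. For each of the three classes we use
\begin{itemize}
\item the series $F(u)$ of histories with plain final container;
\item the series $H(u)=F(u)/(1-xu)$ of such histories followed by pushes at
the front;
\item the series $P=F(0)=H(0)$, which is $A$, $B$ or $C$.
\end{itemize}
An object counted by $[x^n]H$ has at most $n$ entries in its container.
Adding a bypass and emptying the container turns it, injectively, into a
permutation of length $n+1$ in the class. Hence $H$ converges absolutely
when $|x|\max(1,|u|)$ is small enough.

\section{Decompositions}\label{decomp}

As in \cite{DRS}, we write $z^*=1/(1-z)$ for the series of sequences. We
denote by $c=c(x)=(xc)^*$ the Catalan series. In the series of hooks, $u$
marks the size of the arm.

\subsection{Hooks for $\cA$ and $\cB$}
While the container is split, all pushes go to the arm, so a rise has series
$x(xu)^*$. A hook with a leg of size $a$ is made of the following parts:
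\begin{itemize}
\item the push that splits the container and the end of the current rise,
with series $xu\cdot x(xu)^*$;
\item for each of the $a$ entries of the leg, a sequence of rises followed by
the pop of this entry, with series $(x(xu)^*)^*$.
\end{itemize}

\subsection{Hooks for $\cC$}
As long as the cover is nonempty, the leg and the arm do not change. Let $g$
count the sequences of rises and pops that end when the size of the cover
first drops below its initial value. Such a sequence is either a pop, or a
rise with $k$ pushes followed by $k+1$ such sequences. Thus $g=(xg)^*$, that
is, $g=c$.

A rise that starts with an empty cover pushes first to the arm and then to
the cover. If we include with it the operations that empty the cover again,
its series is $(xu)^*(xc)^*x=xc\,(xu)^*$. The hooks are therefore described
as before, with $x(xu)^*$ replaced by $xc\,(xu)^*$.

\subsection{The equations}
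Set $p=x$ for $\cA$ and $\cB$, and $p=xc$ for $\cC$. In all three cases, the
hooks with a leg of size $a$ have series
\[
\frac{pxu}{1-xu}\,\varphi^a,\qquad\text{where}\quad
\varphi=\varphi(u)=\frac{1-xu}{1-p-xu}.
\]
A history with plain final container is of one of four types:
\begin{itemize}
\item It is empty, which contributes $1$.
\item It ends with a pop from a plain container: $(F(u)-P)/u$.
\item It ends with a rise, whose pushes are then all at the front: $xH(u)$.
\item It ends with a hook. By Lemma~\ref{reduction}, each monomial $u^n$ of
$H$ with $n\ge1$ is inflated to $\varphi^n$ for $\cA$ and $\cC$, and to
$\sum_{a=1}^n\varphi^au^{n-a}$ for $\cB$, with the common factor
$pxu/(1-xu)$.
\end{itemize}
We add these contributions and multiply by $u$. With the kernel
$K=u-1-xu^2$, we get
\begin{align}
KH(u)&=u-P+\frac{pxu^2}{1-xu}\,\bigl(H(\varphi)-P\bigr)
&&\text{for $\cA$ and $\cC$,}\label{eqAC}\\
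KH(u)&=u-P+\frac{x^2u^2}{1-xu}\,\varphi\,
\frac{H(\varphi)-H(u)}{\varphi-u}
&&\text{for $\cB$.}\label{eqB}
\end{align}
Expanding these equations gives the initial terms displayed in
Theorem~\ref{main}.

\section{Resolution}\label{resolution}

We use the parameter $y=c(x)-1$, so that $x=y/(1+y)^2$. All computations
start from small values of $y$, for which $H$ converges at the points
involved. The open unit disc is denoted by $\D$.

For $\cA$ and $\cB$ we set
\[
q=y^2,\qquad u=\frac{(1+y)(1-w)}{1-yw}.
\]
The substitution $u\mapsto\varphi(u)$ then becomes $w\mapsto qw$, and
\begin{equation}\label{param}
1-xu=\frac{1-qw}{(1+y)(1-yw)},\qquad K=-\frac{(1-y)^2w}{(1-yw)^2}.
\end{equation}

\subsection{The class $\cA$}
Let
\[
\alpha=\frac{y^2}{1+y},\qquad \beta=(1-y)^2,\qquad
\gamma=\frac{y^3}{(1+y)^2},
\]
and, for $n\ge1$,
\[
f_n=\sum_{k\ge0}\frac{(-1)^ky^{k(k-1)}}{(1-y)(1-y^2)\cdots(1-y^k)}
\left(\frac{q^n}{(1+y)\beta}\right)^k,\qquad
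T_n=\beta\,\frac{f_n}{f_{n+1}}.
\]
Each $f_n$ is holomorphic in $\D$ and belongs to $1+y\mathbb Z[[y]]$. For
fixed $y\in\D$ we have $f_n\to1$ as $n\to\infty$. Moreover
\begin{equation}\label{rec}
\beta f_n=(\beta-q^n)f_{n+1}-\frac{\gamma q^{2n}}{\beta}f_{n+2},
\qquad\text{that is,}\qquad
T_n=\beta-q^n-\frac{\gamma q^{2n}}{T_{n+1}}.
\end{equation}
Indeed, comparing the terms in $(q^n/\beta)^k$ reduces this to
$1-y^{2k}=(1-y^k)\bigl(1+y-y(1-y^{k-1})\bigr)$.

\begin{lemma}\label{solA}
We have $A=1+y+\dfrac{y^3(1-y)}{T_1+\alpha q}$.
\end{lemma}

\begin{proof}
The function $I(w)=(H(u)-A)/(1-w)=\sum_nI_nw^n$ is holomorphic near $w=0$.
By \eqref{param}, equation \eqref{eqAC} becomes
\[
\alpha(1-w)(1-yw)I(qw)+\beta wI(w)=(1-qw)A-(1+y)(1-yw).
\]
With $I_{-1}=I_{-2}=0$, this means that
\[
\alpha q^nI_n+(\beta-q^n)I_{n-1}+\alpha yq^{n-2}I_{n-2}=r_n\qquad(n\ge0),
\]
where $r_0=A-1-y$, $r_1=y(1-y^2)-qr_0$, and $r_n=0$ for $n\ge2$. Multiply
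the $n$th equation by $(-\alpha/\beta)^nq^{n(n-1)/2}f_{n+1}$ and sum over
$n$. The sum converges absolutely, since $I_n$ grows at most geometrically.
Every $I_n$ cancels, by \eqref{rec} and $\alpha^2y=\gamma q$. What remains
is $T_1r_0=\alpha r_1$, which is the stated formula.
\end{proof}

\subsection{The class $\cB$}
Let $\kappa=K/(xu)$. Since $\varphi-u=-K\varphi/(1-xu)$, equation
\eqref{eqB} reads
\[
H(\varphi)=(1-\kappa^2)H(u)+\kappa\,\frac{u-B}{xu}.
\]
We introduce $G=H-(H-B)/u$, which takes the value $B$ at $u=1$. We
substitute $H=(uG-B)/(u-1)$ and use the identities
\[
1+\kappa=\frac{(u-1)(1-xu)}{xu},\qquad
\frac{\varphi}{\varphi-1}=\frac{1-xu}{x},\qquad
\frac1\varphi-\frac1u=\frac{\kappa x}{1-xu}.
\]
The terms in $B$ cancel, and we are left with
$G(\varphi)=(1-\kappa)G(u)+\kappa/(1-xu)$.

From now on $G$ is regarded as a function of $w$. The point $u=1$ is $w=y$,
so that
\begin{equation}\label{eqG}
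G(w)=\rho(w)G(qw)+\frac{\sigma(w)}{1-qw},\qquad B=G(y),
\end{equation}
where $\lambda=(1-y)^2(1+y)/y$ and
\[
Q(w)=(1-w)(1-yw)+\lambda w,\quad
\rho(w)=\frac{(1-w)(1-yw)}{Q(w)},\quad
\sigma(w)=\frac{\lambda(1+y)w(1-yw)}{Q(w)}.
\]
For $0<|y|<1$, define
\[
\Pi(w)=\prod_{n\ge0}\frac1{\rho(q^nw)},\qquad
\Phi(w)=\lambda(1+y)\sum_{n\ge0}
\frac{q^nw\,\Pi(q^{n+1}w)}{(1-q^nw)(1-q^{n+1}w)}.
\]
These functions are meromorphic in $(y,w)$, with poles only at $w=y^{-j}$,
$j\ge0$. For any constant $G_0$, the function $(G_0+\Phi)/\Pi$ solves the
functional equation in \eqref{eqG}.

\begin{lemma}\label{solB}
For $0<|y|<1$ and either root $s$ of $Q$, the value at $w=y$ of
\begin{equation}\label{formG}
G(w)=\frac{\Phi(w)-\Phi(s)}{\Pi(w)}
\end{equation}
is a branch of the meromorphic continuation of $B$.
\end{lemma}

\begin{proof}
For small $y$, the function $G$ of \eqref{eqG} is holomorphic in
$|w|\le1/2$. Multiplying \eqref{eqG} by $\Pi(w)$ and iterating gives
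$\Pi(w)G(w)=G(0)+\Phi(w)$. The polynomial $Q$ has a root $s\sim-y$, and
$\Pi$ vanishes there. This gives \eqref{formG} for that root.

The discriminant of $Q$ is
$y^{-2}\bigl((1+y)^2(1-3y+y^2)^2-4y^3\bigr)$. It is positive for small
$y>0$ and negative at $y=(3-\sqrt5)/2$, so it has a zero of odd order in
$(0,1)$. The two roots of $Q$ therefore form a connected Riemann surface
over $0<|y|<1$, and neither is identically a power of $y$. Thus
$(\Phi(y)-\Phi(s))/\Pi(y)$ is meromorphic on this surface.
\end{proof}

\subsection{The class $\cC$}
Here $p=y/(1+y)$ and $x=p(1-p)$, and the letter $q$ takes a new meaning. The
map $q\mapsto q/(1+q)^2$ is a bijection from $\D$ to
$\mathbb C\setminus[1/4,\infty)$. Let $\Omega$ be the set of $y$ such that
$y^2(1+y)\notin[1/4,\infty)$. The critical values of $y^2(1+y)$ are $0$ and
$4/27$. Hence $\Omega$ is the complement of three disjoint simple arcs going
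to infinity, and it is connected. For $y\in\Omega$ we define $q\in\D$, $\mu$
and $t$ by
\begin{equation}\label{qmut}
\frac q{(1+q)^2}=y^2(1+y),\qquad \mu=(1+q)(1+y),\qquad
t=\frac{q-y^2(1+q)}{1-y^2(1+q)}.
\end{equation}

\begin{lemma}\label{solC}
For small negative $y$,
\[
\frac{C}{1-C}=(1+y)(1-t)L,\qquad\text{where}\quad
L=\sum_{n\ge1}\frac{\mu^n}{1-tq^n}.
\]
The function $L$ continues meromorphically to $\Omega$ minus finitely many
points, and it is given by this series wherever $|\mu|<1$.
\end{lemma}

\begin{proof}
Put $v=xu$ and $\tilde v=x\varphi(u)=x(1-v)/(1-p-v)$. Then
\[
xK=(v-p)(1-p-v),\qquad
\frac{\tilde v-p}{\tilde v}=\frac{pv}{(1-p)(1-v)}.
\]
In terms of $Z(v)=C+(v-p)(H(u)-C)/v$, equation \eqref{eqAC} becomes
\begin{equation}\label{eqZ}
(1-p-v)Z(v)=1-C+(1-p)Z(\tilde v),\qquad Z(p)=C.
\end{equation}
Let $v_0=p$ and $v_{n+1}=\tilde v_n$. For small $x$ these points stay in the
disc $|v|\le2|x|$, where $Z$ is bounded. Define $d_0=1$ and
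$d_{n+1}=d_n(1-p-v_n)/(1-p)$. From $v_{n+1}=x+xp/(1-p-v_n)$ we get
\[
d_1=1-y,\qquad (1+y)d_{n+2}=d_{n+1}-y^2d_n.
\]
The characteristic roots are $1/\mu$ and $q/\mu$, and
$d_n=\mu^{-n}(1-tq^n)/(1-t)$. For small negative $y$ we have
$\mu=1+y+O(y^2)<1$, so $d_n\to\infty$. Now \eqref{eqZ} says that
\[
\frac{Z(v_n)}{d_n}-\frac{Z(v_{n+1})}{d_{n+1}}=\frac{(1+y)(1-C)}{d_{n+1}},
\]
and summing over $n\ge0$ gives the formula.

For the continuation, we use the identity
\[
L=\sum_{k=0}^{N-1}\frac{t^k\mu q^k}{1-\mu q^k}
+t^N\sum_{n\ge1}\frac{(\mu q^N)^n}{1-tq^n}.
\]
No denominator vanishes identically, as one sees near $y=0$. Away from the
finitely many poles of $t$, the right-hand side is meromorphic where
$|\mu q^N|<1$, and it is unchanged there if $N$ is increased by one. These
regions exhaust $\Omega$.
\end{proof}

\section{Behaviour on the unit circle}\label{boundary}

Differentially algebraic functions form a field that contains the algebraic
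functions. The property is preserved by algebraic changes of variable and by
meromorphic continuation (see \cite{Rubel}). By the three lemmas of
Section~\ref{resolution}, it is thus enough to prove that $T_1$, one branch
of $B$, and $L$ are differentially transcendental.

\subsection{A criterion}
Let $U$ be a small open disc centered on the unit circle, let
$\Gamma=U\cap\partial\D$, and let $f$ be meromorphic in $U\cap\D$. We call a
point of $\Gamma$ \emph{tame} if $f$ and all its derivatives have finite
nontangential limits there. We call it \emph{regular} if $f$ extends
holomorphically to a neighbourhood of it. The regular points form an open
set.

We need the uniqueness theorem of Lusin and Privalov
\cite[Chapter~8]{CL}: \emph{a meromorphic function in $\D$ with
nontangential limit $0$ on a set of positive measure vanishes identically.}
By conformal mapping, it also applies to $U\cap\D$ and subsets of $\Gamma$.

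\begin{lemma}\label{criterion}
If almost every point of $\Gamma$ is tame and no point of $\Gamma$ is
regular, then $f$ is differentially transcendental.
\end{lemma}

\begin{proof}
Suppose that $R(z,f,\dots,f^{(r)})=0$, where the nonzero polynomial
$R(z,Y_0,\dots,Y_r)$ is chosen first with $r$ minimal, and then with minimal
degree in $Y_r$. The meromorphic function
\[
S(z)=\frac{\partial R}{\partial Y_r}\bigl(z,f(z),\dots,f^{(r)}(z)\bigr)
\]
is then not identically zero. It has a finite nontangential limit at each
tame point. By the uniqueness theorem, this limit is nonzero at some tame
point $\zeta$.

Near the limit of $(z,f,\dots,f^{(r)})$ at $\zeta$, the implicit function
theorem turns $R=0$ into $Y_r=\Psi(z,Y_0,\dots,Y_{r-1})$, with $\Psi$
holomorphic. Let $z_0$ tend to $\zeta$ along the radius. By Cauchy's
existence and uniqueness theorem, $f$ extends holomorphically to a disc
centered at $z_0$ whose radius does not depend on $z_0$. (For $r=0$ we
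simply have $f=\Psi$.) This disc eventually contains $\zeta$, so $\zeta$ is
regular, a contradiction.
\end{proof}

Tameness will always be checked by means of the next lemma.

\begin{lemma}\label{tame}
Let $\zeta\in\Gamma$, and let $\Delta_n$ be the disc
$|z-\zeta|<\eta(n+1)^{-\nu}$, with $\eta,\nu>0$. Suppose that there are
constants $M$ and $\theta<1$, and functions $g_n$ holomorphic in $\Delta_n$,
such that $|g_n|\le M\theta^n$ in $\Delta_n$ for all $n\ge0$, and
\[
\Bigl|f(z)-\sum_{k\le n}g_k(z)\Bigr|\le\frac{M\theta^n}{1-|z|}
\qquad\text{in }\Delta_n\cap\D
\]
for all large $n$. Then $\zeta$ is tame.
\end{lemma}

\begin{proof}
Let $z$ approach $\zeta$ in a Stolz angle, so that $\varepsilon=1-|z|$ is
comparable to $|z-\zeta|$. Take the largest $n$ such that
$|z-\zeta|\le\frac\eta2(n+1)^{-\nu}$. It is of order $\varepsilon^{-1/\nu}$.
Fix $j\ge0$. For $k\le n$, Cauchy's estimate on the disc of center $z$ and
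radius $\frac\eta2(k+1)^{-\nu}$ gives
$g_k^{(j)}(z)=O(\theta^k(k+1)^{\nu j})$. On the disc of center $z$ and radius
$\varepsilon/2$, it bounds the $j$th derivative of $f-\sum_{k\le n}g_k$ by
$O(\theta^n\varepsilon^{-j-1})$. Hence every derivative of $f$ is bounded
near $\zeta$ in the angle. By integration, every derivative has a limit.
\end{proof}

In the next two subsections $U$ is centered at $\omega=e^{2i\pi/3}$, the
variable is $y$, and $q=y^2$.

\subsection{The class $\cA$}
We first show that all points of $\Gamma$ are tame for $T_1$. By
\eqref{rec}, the functions $V_n=T_n/(\beta-q^n)$ satisfy
\[
V_n=1-\frac{a_n}{V_{n+1}},\qquad
a_n=\frac{\gamma\xi^2}{(1-\xi)(1-q\xi)}\quad\text{with }\xi=q^n/\beta.
\]
At $y=\omega$ we have $|\gamma|=1$, $|\beta|=3$ and $q=\omega^2$. For every
$\xi$ with $|\xi|\le1/3$,
\[
|(1-\xi)(1-\omega^2\xi)|=\frac{|1-\xi^3|}{|1-\omega\xi|}\ge\frac{13}{18},
\]
so the expression defining $a_n$ has modulus at most $2/13$. By compactness
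we can choose $U$ and $\delta>0$ such that $|a_n|\le1/5$ whenever $y\in U$
and $|q^n|\le1+\delta$.

We now argue as in Worpitzky's convergence test. If $|a|\le1/5$, the map
$V\mapsto1-a/V$ sends the disc $|V-1|\le1/3$ into itself and contracts
distances by a factor less than $1/2$. For $y\in U\cap\D$ we have $V_n\to1$,
so all the $V_n$ lie in this disc. Let $V^{(n)}$ be the approximation of
$V_1$ obtained by replacing $V_{n+1}$ by $1$. Then $|V_1-V^{(n)}|\le2^{-n}$
in $U\cap\D$. Given $\zeta\in\Gamma$, take $\nu=1$ and $\eta$ small. The
functions $g_0=1$ and $g_n=V^{(n)}-V^{(n-1)}$ are holomorphic and bounded by
$2^{-n}$ in $\Delta_n$. By Lemma~\ref{tame}, the point $\zeta$ is tame for
$V_1$, and hence for $T_1=(1-2y)V_1$.

To exclude regular points we use P\'olya's form of the P\'olya--Carlson
theorem \cite{Polya} (see also \cite[Chapter~5]{Amice}): \emph{a power series
with integer coefficients is rational if it continues meromorphically to a
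simply connected domain containing $0$ whose conformal radius at $0$ exceeds
$1$.} The series $T_1$ has integer coefficients and is meromorphic in $\D$.
The union of $\D$ and a small disc around a regular point would be such a
domain. So it is enough to show that $T_1$ is not rational.

Suppose that $(1+y)T_1=R_1/R_2$, where $R_1$ and $R_2$ are polynomials with
nonzero constant terms. Define power series $R_n$ by
$(1+y)T_n=R_n/R_{n+1}$. They all have nonzero constant terms, and
\eqref{rec} gives
\[
y^{4n+3}R_{n+2}=(1+y)(\beta-y^{2n})R_{n+1}-R_n.
\]
By induction they are all polynomials, with
\[
\deg R_{n+2}\le\max(\deg R_n,\deg R_{n+1})-2n-2.
\]
This cannot hold for all $n$. By Lemma~\ref{criterion}, $T_1$ is
differentially transcendental, and so is $A$.

\subsection{The class $\cB$}
At $y=\omega$, with $W=\omega^2w$, we have
\[
Q=1+4W+W^2,\qquad \rho=\frac{1+W+W^2}{1+4W+W^2}.
\]
The roots of $Q$ have moduli $2\pm\sqrt3$, and $|\rho|\le1/2$ on the circle
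$|w|=1$. We can thus choose $\delta>0$, and $U$ of radius less than
$\delta$, such that the following holds for $y\in U$:
\begin{itemize}
\item $Q$ has one root $s$ with $|s|<1/2$, and its other root has modulus
larger than $2$;
\item in the annulus $1-\delta\le|w|\le1+\delta$, we have $|\rho|\le2/3$, and
$\sigma$ is uniformly bounded.
\end{itemize}
For $y\in U\cap\D$ we take the branch of $B$ that Lemma~\ref{solB} attaches
to this root $s$.

The function $G$ of \eqref{formG} is holomorphic in $|w|<1$. Indeed it is
holomorphic at $0$, and by \eqref{eqG} a pole of least modulus could only be
at $s$. But $\Pi$ has a simple zero at $s$, and the numerator vanishes there.

Let $m$ be the maximum of $|G|$ on the disc $|w|\le|y|$. It is attained on
the circle $|w|=|y|$, where \eqref{eqG} gives
$m\le\frac23m+O\bigl(1/(1-|y|)\bigr)$. Hence $m=O\bigl(1/(1-|y|)\bigr)$.

We now iterate \eqref{eqG} from $w=y$. Set
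\[
\rho_n=\prod_{k=0}^{n-1}\rho(y^{2k+1})
=\frac{(1-y)(1-y^2)\cdots(1-y^{2n})}{Q(y)Q(y^3)\cdots Q(y^{2n-1})},
\qquad
g_n=\frac{\rho_n\,\sigma(y^{2n+1})}{1-y^{2n+3}}.
\]
The remainder after $n+1$ steps is $\rho_{n+1}G(y^{2n+3})$. Therefore,
uniformly for $y\in U\cap\D$ with $|y|^{2n+1}\ge1-\delta$,
\begin{equation}\label{approx}
B-\sum_{k\le n}g_k=O\left(\frac{(2/3)^n}{1-|y|}\right).
\end{equation}

By the Borel--Cantelli lemma, for almost every $\zeta\in\Gamma$ there is
$\eta_0>0$ such that $|1-\zeta^j|\ge\eta_0j^{-2}$ for all $j\ge1$. Take
$\nu=3$ and $\eta$ small. For $y\in\Delta_n$, the points
$y,y^3,\dots,y^{2n+1}$ lie in the annulus, and $|1-y^{2n+3}|$ is at least a
constant times $(n+1)^{-2}$. Thus $g_n=O((n+1)^2(2/3)^n)$ in $\Delta_n$, and
$\zeta$ is tame by Lemma~\ref{tame}.

Next let $\zeta\in\Gamma$ be a root of unity of odd order $\ell=2h+3\ge5$,
and let $y=r\zeta$ with $r\to1^-$. The term $g_k$ stays bounded unless
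$\ell$ divides $2k+3$. If $\ell$ divides $2k+3$ and $k>h$, then $2k\ge\ell$,
so $\rho_k$ contains the factor $1-y^\ell$ and $g_k$ is again bounded. We
multiply \eqref{approx} by $1-r$, let $r\to1$, and then let $n\to\infty$.
This gives
\[
\lim_{r\to1^-}(1-r)B=\frac1\ell\,\rho_h\,\sigma(y^{-2})\Big|_{y=\zeta}.
\]
The limit is nonzero, because $2h<\ell$ and $\zeta\ne\pm1$. Such roots of
unity are dense in $\Gamma$, so no point of $\Gamma$ is regular. By
Lemma~\ref{criterion}, $B$ is differentially transcendental.

\subsection{The class $\cC$}
We return to the notation \eqref{qmut} and take $q$ as the variable. For
$y=6$, the first equation of \eqref{qmut} has a nonreal solution $q_0$ of
modulus $1$. In a small disc $U$ centered at $q_0$, this equation defines
$y$ as a holomorphic function of $q$, with $y(q_0)=6$. This function is real
on $\Gamma$ and maps $U\cap\D$ into $\Omega$.

On $\Gamma$, the relations $\bar y=y$ and $\bar q=1/q$ give $\bar t=1/t$ and
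$|\mu|^2=(1+y)/y^2$. The latter equals $7/36$ at $q_0$. After shrinking $U$,
we may assume that:
\begin{itemize}
\item $\mu$ and $t$ are holomorphic near the closure of $U$, with
$|\mu|<1/2$ and $t\neq0$;
\item $|t|=1$ on $\Gamma$, so that $\tau=q\,t'(q)/t(q)$ is real and bounded on
$\Gamma$;
\item $|t|\le1+O(1-|q|)$ in $U\cap\D$.
\end{itemize}
In particular $L$ is given in $U\cap\D$ by its defining series. Also, there
is an integer $n_0>\sup_\Gamma|\tau|$ such that
\begin{equation}\label{dom}
|1-tq^n|\ge1-|q|\qquad\text{for }n\ge n_0,\ q\in U\cap\D.
\end{equation}

Along $\Gamma$, the argument of $tq^n$ has derivative $n+\tau$ with respect
to the argument of $q$. So for large $n$, the set where $|1-tq^n|<n^{-2}$
has measure $O(n^{-2})$. Moreover no function $1-tq^n$ vanishes identically,
so each has finitely many zeros on $\Gamma$. Hence for almost every
$\zeta\in\Gamma$ there is $\eta_0>0$ such that
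$|1-t(\zeta)\zeta^n|\ge\eta_0n^{-2}$ for all $n\ge1$. We apply
Lemma~\ref{tame} with $\nu=3$, $\eta$ small, $g_0=0$ and
$g_n=\mu^n/(1-tq^n)$. We have $g_n=O(n^22^{-n})$ in $\Delta_n$, and the
remainder is controlled by \eqref{dom}. So $\zeta$ is tame.

Finally, for $\zeta\in\Gamma$ let
$N(\zeta)=\{n\ge1:t(\zeta)\zeta^n=1\}$. Since the argument of $tq^n$ has
derivative $n+\tau$, the points with $N(\zeta)\ne\emptyset$ are dense in
$\Gamma$. They remain dense if we discard the finitely many points for which
$N(\zeta)$ contains an integer smaller than $n_0$. At any of the remaining
points, \eqref{dom} and dominated convergence give
\[
\lim_{r\to1^-}(1-r)L(r\zeta)=
\sum_{n\in N(\zeta)}\frac{\mu(\zeta)^n}{n+\tau(\zeta)}.
\]
The denominators are positive and increasing, and $0<|\mu(\zeta)|<1/2$. The
first term is therefore larger in modulus than the sum of all the others,
and the limit is nonzero. So no point of $\Gamma$ is regular. By
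Lemma~\ref{criterion}, $L$ is differentially transcendental, and so is $C$.
This completes the proof of Theorem~\ref{main}.\qed

\medskip
The reduction of Section~\ref{strategy} depends on the fact that the leg
never grows during a hook. For the class $\mathcal D$ the container avoids
$231$ and $321$, and it may acquire new blocks before the previous ones have
been popped. We do not know a construction of this class with a single
catalytic variable.

\end{document}
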